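\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}

\title{Tight Adaptivity Gaps for Stochastic Submodular Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In stochastic submodular cover, independent random items are probed until their
realizations bring a monotone submodular function to its maximum value $Q$. We determine,
up to an absolute constant, how much the expected cost increases when the probes must be
planned in $r$ rounds. We give an efficient $r$-round algorithm that costs
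$O(Q^{1/r}+\log Q)$ times the fully adaptive optimum, and a matching
information-theoretic lower bound for all $r\le Q^{1/5}$. The previous bounds were
$O(Q^{1/r}\log Q)$ and $\Omega(Q^{1/r}/r^3)$. It follows that the adaptivity gap of
stochastic set cover on $d$ objects is $\Theta(d)$, which completes the answer to a
question of Goemans and Vondr\'ak. It also follows that
$(1+o(1))\log Q/\log\log Q$ rounds are necessary and sufficient for an
$O(\log Q)$-approximation.
\end{abstract}

\section{Introduction}

Many covering tasks have diminishing returns and uncertain outcomes. A sensor adds less
to a network that already watches most of a region, and its range is learned only once it
is installed. A database filter matters less when most queries are resolved, and its
value is learned only by running it. \emph{Stochastic submodular cover} models such
tasks. Each item is a random variable that can be probed at a cost, and probing continues
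until a submodular function of the outcomes reaches its maximum $Q$.

The cheapest strategies choose each probe after seeing all earlier outcomes. When probes
must be scheduled in advance, one would like to revise the schedule only a few times.
Agarwal, Assadi and Khanna~\cite{AAK19} and Ghuge, Gupta and Nagarajan~\cite{GGN21}
showed that the price of using only $r$ rounds is $Q^{1/r}$, up to factors polynomial in
$r$ and $\log Q$. These factors leave two basic questions open. \emph{Does a single round
suffice for an $O(Q)$-approximation? And how many rounds are needed to match the
$O(\log Q)$ ratio of the best efficient fully adaptive algorithms?} We answer both by
finding the correct tradeoff between rounds and cost.

We use the permutation model of~\cite{GGN21}. A round fixes an order of the remaining
items, and the outcomes seen during the round affect only when it stops
(Definition~\ref{def:rounds}). Appendix~\ref{app:set} treats the model in which a round
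probes a fixed set.

\subsection{Results and Techniques}

Let $m$ be the number of items and let their costs lie in $[1,c_{\max}]$. Items are
independent throughout the paper.

\begin{theorem}[Upper Bound]\label{thm:main}
For every integer $r\ge1$, stochastic submodular cover has an $r$-round adaptive
algorithm with expected cost $O(Q^{1/r}+\log Q)$ times that of an optimal fully adaptive
solution. The algorithm is randomized, always covers the function, and runs in time
$\mathrm{poly}(m,c_{\max},\log Q)$.
\end{theorem}

The best earlier ratio was $O(Q^{1/r}\cdot\log Q)$~\cite[Theorem~1.1]{GGN21}, so
Theorem~\ref{thm:main} turns a product into a sum. Both terms of the sum are needed, even
with unlimited computation.

\begin{theorem}[Lower Bound]\label{thm:lb}
For all integers $Q\ge2$ and $1\le r\le Q^{1/5}$, there is a unit-cost instance of
stochastic set cover with $Q$ objects on which every $r$-round adaptive solution costs
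$\Omega(Q^{1/r}+\log Q)$ times the fully adaptive optimum.
\end{theorem}

The constants in both theorems are independent of $r$. The earlier lower bound was
$\Omega(Q^{1/r}/r^3)$~\cite{AAK19}. Solving $Q^{1/r}=O(\log Q)$ for $r$ gives the
following.

\begin{corollary}[Optimal Number of Rounds]\label{cor:rounds}
An $O(\log Q)$-approximation is achievable in $\lceil\log Q/\log\log Q\rceil$ rounds, and
requires $(1-o(1))\log Q/\log\log Q$ rounds.
\end{corollary}

This ratio was previously known with $O(\log Q)$ rounds~\cite{GGN21}, and
$\Omega(\log Q/\log\log Q)$ rounds were known to be necessary~\cite{AAK19}.

\subsubsection{Techniques}

Let $N=Q^{1/r}$ and let $B$ be a guess for the optimal cost. As in earlier work, each
round lowers the permitted deficit $Q-f$ by a factor $N$. The starting point is the
sampling idea of~\cite{AAK19}. Suppose that a set $Z$, which depends on the outcomes of
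the items listed so far in the round, would shrink the deficit by a constant factor. We
cannot list $Z$, but we can list $n$ simulated copies of it. This is as good, up to a
$1/n$ fraction of the deficit at the start of the round. We let $n$ grow geometrically
up to $O(N)$, so that a round costs $O(NB)$. This alone gives the ratio $O(rN)$.

The main work is to remove the factor $r$. The sets $Z$ that are copied about $N$ times
must cost $O(B)$ over \emph{all rounds together}. Two devices take work away from $Z$.

First, useful items may be \emph{deferred}: each is probed in the next round, with
probability $O(1/N)$. Deferred items may depend on the current round's outcomes, so they
need no copies. The next round is planned as if they had already been probed, with
independent realizations. Because the probabilities are small, this causes an error of
only an $O(1/N)$ fraction (Lemma~\ref{lem:defer}).

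Second, some items are too important for such a small probability to suffice. We learn
these across rounds by multiplicative weights. The weights are known when a round begins,
so they too need no copies. An item is bought outright once its weight is about $1/N$. In
the expensive steps a weight therefore moves through only a constant multiplicative
range, and learning loses a constant factor rather than a logarithmic one.

Apart from the outright purchases, both devices cost $O(B)$ per constant-factor decrease
of the deficit. This gives the additive $\log Q$. For the lower bounds, we let items be
random pointers in a graph and objects be random cuts.

\subsection{Related Work}

The greedy algorithm is a $(1+\ln Q)$-approximation for deterministic submodular
cover~\cite{W82}, and an $o(\log Q)$ ratio is NP-hard~\cite{DS14}. Fully adaptive
$O(\log Q)$-approximations for the stochastic problem appear in~\cite{INZ16,HKP21}.
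Adaptivity gaps for stochastic covering were introduced by Goemans and
Vondr\'ak~\cite{GV06}, and the $r$-round question by~\cite{AAK19}. Limited adaptivity has
also been studied for adaptive-submodular functions~\cite{EKM21}, path
planning~\cite{TGN23} and knapsack~\cite{BT26}. The paper~\cite{GGN21} treats correlated
items as well; we do not address that setting.

Several of our tools are borrowed. The simulation of greedy sets, and the symmetry
argument in Lemma~\ref{lem:step}, come from~\cite{AAK19}. The recurrence in
Lemma~\ref{lem:key} has the form used in~\cite{INZ16,GGN21}. Our potential is a
multilinear extension~\cite{CCPV11}. Lemma~\ref{lem:cover} is a stochastic form of
Wolsey's covering constraints, in the spirit of~\cite{AN16,DHK16}. The weight update
comes from online covering~\cite{AAABN09,BN09}. Keeping the weights within a budget, and
tracking their logarithms on the optimal solution, follows the learn-or-cover method of
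Gupta, Kehne and Levin~\cite{GKL21}. Our first lower bound combines pointer
chasing~\cite{NW93} with the standard random construction of cover-free families. As
in~\cite{AAK19}, its benchmark solution uses just $r+1$ rounds.

\section{Definitions}

Item $e\in[m]$ has cost $c_e\ge1$ and a random realization $X_e$ in a finite ground set
$U$. The $X_e$ are independent. For $S\subseteq[m]$ let $X_S=\{X_e:e\in S\}$ and
$c(S)=\sum_{e\in S}c_e$. The function $f:2^U\to\mathbb Z_{\ge0}$ is monotone and
submodular, with $f(\emptyset)=0$ and $f(U)=Q$. We take $Q\ge2$, doubling $f$ if
necessary. Instances are feasible, meaning that $f(X_{[m]})=Q$ always. An algorithm may
evaluate $f$ and sample from the item distributions. Write
\[
f_W(V)=f(W\cup V)-f(W),\qquad D(W)=Q-f(W).
\]
We call $D$ the \emph{deficit}. A solution must probe a set $S$ with $D(X_S)=0$.

\begin{definition}[\cite{GGN21}]\label{def:rounds}
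A solution is \emph{$r$-round adaptive} if it consists of at most $r$ rounds of the
following form. Using the outcomes of earlier rounds, it lists the unprobed items. It
then probes along the list until a stopping rule, which sees the outcomes so far, ends
the round.
\end{definition}

In~\cite{AAK19} the stopping rule must be a threshold on $f$. Ours is not of that form
when $r>1$. Our lower bounds allow all stopping rules.

Fix an optimal fully adaptive solution, which we may take to be deterministic. Let $C^*$
be its random cost and $\OPT=\E[C^*]\ge1$. The \emph{$r$-round adaptivity gap} is the
worst ratio between the best expected cost in $r$ rounds and $\OPT$.

For $v\in[0,1]^m$ let $c(v)=\sum_ec_ev_e$. Let $R(v)$ be a random set containing each $e$
independently with probability $v_e$, drawn with fresh coins. Probing a set means probing
its unprobed items. The \emph{history} of an algorithm consists of the coins used and the
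realizations observed so far. Given the history, the unprobed items are independent and
have their original distributions.

\section{Stochastic Submodular Cover}\label{sec:alg}

We may assume $r\le\log_2Q$, since at $r=\lfloor\log_2Q\rfloor$ the claimed ratio is
already $O(\log Q)$. Set
\[
N=Q^{1/r}\ge2,\qquad d_i=Q/N^i,\qquad M=4000N,\qquad\beta=0.98,\qquad
\xi=\frac1{100rN}.
\]
Let $J=O(\log N)$ be the largest integer with $M\beta^J\ge100$. For $1\le s\le J$ put
\[
n_s=\lceil M\beta^s\rceil,\qquad\theta_s=\beta^s/M .
\]
Round $i$ will always end with deficit less than $d_i$. Since $d_r=1$, the function is
covered after $r$ rounds.

\subsection{The Algorithm}

\paragraph{Epochs and blocks.}
The algorithm runs \emph{epochs} $k=0,1,\dots$, and epoch $k$ uses the budget $B=2^k$. An
epoch runs \emph{blocks} $\ell=1,2,\dots$ in consecutive rounds. If a block
\emph{succeeds}, the round ends, and the next round begins with the next block of the
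same epoch. If it \emph{fails}, the epoch ends, and block~$1$ of the next epoch starts
\emph{in the same round}. An epoch with $B\ge c([m])$ simply probes all remaining items.

An epoch maintains a vector $p$ of deferred probabilities and a set of \emph{marked}
items. For each $s\le J$ it also maintains a weight vector $w^s$ and a counter $t_s$ with
limit $T_s=10^4s^3B$. All of these start at zero or empty.

\paragraph{The potential.}
Consider a block in round $i$. Let $X'$ be an independent copy of $(X_e)_{e\in[m]}$ and
let $A=X'_{R(p)}$. This set is never observed; it stands in for the deferred items. When
the set of probed items is $S$, define
\[
\Phi(v)=\E\big[D(X_{S\cup R(v)}\cup A)\mid\text{history}\big],\qquad
\partial_e(v)=-\frac{\partial\Phi}{\partial v_e}(v).
\]
The function $\Phi$ is multilinear. The values $\partial_e(v)$ are nonnegative, are
nonincreasing in $v$ by submodularity, and vanish for $e\in S$. Hence
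\begin{equation}\label{eq:convex}
\sum_e(v_e-y_e)\,\partial_e(v)\le\Phi(y)-\Phi(v)\qquad\text{whenever }y\le v.
\end{equation}
Let $\tau=\xi d_{i-1}/(2M)$ and $\eta=\tau/(100m)$. The algorithm uses nonnegative
estimates $\widehat\Phi$ and $\widehat\partial_e$ that are at most the true values and
within $\eta$ of them. Appendix~\ref{app:sampling} obtains these by sampling.

\paragraph{A block.}
A block (Algorithm~\ref{alg:block}) has \emph{steps} $s=J,J-1,\dots,1$. It builds a
vector $y$ of probabilities to defer to the next round. Step $s$ of block $\ell$ is
\emph{plain} if $s\ge\ell$. A plain step neither defers items nor updates weights. Each
step calls \textsc{Select} (Algorithm~\ref{alg:select}), which probes nothing. It returns
a set $L$ to defer, a greedy set $Z$, and a vector $a$ for the weight update.

\begin{algorithm}[ht]
\caption{\textsc{Select}$(s,y,w)$}\label{alg:select}
\begin{algorithmic}[1]
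\State $\phi\gets\widehat\Phi(y)$, \ $v\gets y+w$, \ $L\gets\emptyset$, \ $Z\gets\emptyset$
\If{$\phi\le\tau$} \Return $(\emptyset,\emptyset,0)$\EndIf
\If{the step is not plain}
 \For{each unprobed item $e$ in turn}
  \If{$\widehat\partial_e(v)>c_e\phi/(50B)$} add $e$ to $L$ and set
   $v_e\gets v_e+\theta_s$\EndIf
 \EndFor
\EndIf
\While{$\widehat\Phi(v)>0.96\,\phi$}
 \State choose an unprobed $e\notin Z$ maximizing the ratio $\widehat\partial_e(v)/c_e$
 \State add $e$ to $Z$ and set $v_e\gets1$
\EndWhile
\State \Return $(L,Z,a)$, with $a$ as in~\eqref{eq:a}
\end{algorithmic}
\end{algorithm}

If $Z=\emptyset$ then $a=0$. Otherwise, take the iteration of the while loop whose chosen
ratio is smallest, and call that ratio $\mu$. Let $v^*$ and $Z^*$ be the values of $v$
and $Z$ at the start of that iteration, and let $g_e=\widehat\partial_e(v^*)$ be the
estimates it used. Let $K$ be the set of all unprobed items in a plain step, and $K=L$
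otherwise. Define
\begin{equation}\label{eq:a}
a_e=\frac{c(Z)\,g_e}{4c_e\phi}\quad\text{for }e\in K\setminus Z^*,\qquad
a_e=0\quad\text{otherwise}.
\end{equation}

\begin{algorithm}[ht]
\caption{Block $\ell$ of an epoch with budget $B$, run in round $i$}\label{alg:block}
\begin{algorithmic}[1]
\State probe the marked items, and set $y\gets0$
\For{$s=J,J-1,\dots,1$}
 \State $w\gets w^s$, \ $Z\gets\emptyset$
 \If{the block has not aborted}
  \State $(L,Z,a)\gets\textsc{Select}(s,y,w)$ and $t_s\gets t_s+c(Z)$
  \If{$t_s>T_s$} declare the block \emph{aborted} and set $Z\gets\emptyset$
  \ElsIf{$s<\ell$}
   \State $y\gets y+\theta_s\one_L$
   \State\label{line:update}
    $w^s_e\gets\big(w_e+(w_e+\theta_s)a_e\big)\exp\big(-c(Z)/(50B)\big)$ for all $e$
   \State for each $e$ with $w^s_e\ge1/n_s$, mark $e$ and set $w^s_e\gets0$
  \EndIf
 \EndIf
 \State\label{line:sim} draw $Z_1,\dots,Z_{n_s}$ independently from the distribution of
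  $Z$ given $\G$
 \State probe $R(2w)\cup Z_1\cup\dots\cup Z_{n_s}$
\EndFor
\State\label{line:repay} probe $R(p)$
\State set $p_e\gets y_e$ for unprobed $e$, and $p_e\gets0$ for probed $e$
\State the block succeeds iff it has not aborted and the deficit is less than $d_i$
\end{algorithmic}
\end{algorithm}

In line~\ref{line:sim}, the \emph{planning information} $\G$ consists of the history at
the start of the round, the sets listed for probing so far in this round, and the event
that all earlier blocks of this round failed.

\paragraph{This is an $r$-round algorithm.}
The marked items probed by a block, its vector $p$, and the vector $w$ of each of its
steps are known at the start of the round. The sets $Z_j$ are drawn by simulation,
without looking at any outcome of the current round. So at the start of the round we can
list the current epoch's block, followed by the first blocks of all later epochs. The
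outcomes of the round only decide after which block to stop, and what state is passed to
the next round.

Note that $y_e,p_e\le\sum_s\theta_s\le49/M$ and $w_e<1/n_s\le1/100$. In particular,
$v_e\le1/2$ for all $e\notin Z$ throughout \textsc{Select}.

\subsection{Analysis}

Let $u_k$ be the probability that epoch $k$ starts, and let $u_k^*=\pr(C^*>2^k)$. We
first bound the cost of an epoch.

\begin{lemma}\label{lem:select}
Every call to \textsc{Select} has the following properties.
\begin{enumerate}
\item[(a)] Its final vector $v$ satisfies $\Phi(v)\le0.96\,\Phi(y)+2\tau$.
\item[(b)] $\theta_s\,c(L)\le100B$.
\item[(c)] $0\le a_e\le1$ for all $e$. If the step is not plain, then
$\sum_ec_e(w_e+\theta_s)a_e\le c(Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\phi\le\tau$ then $\Phi(v)\le\Phi(y)\le2\tau$ and all claims hold. So assume
$\phi>\tau$, which gives $\phi\le\Phi(y)\le1.01\phi$. The while loop ends because
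$\Phi(v)=0$ once $Z$ contains all unprobed items. On exit $\Phi(v)\le0.96\phi+\eta$,
which proves (a).

Adding $e$ to $L$ lowers $\Phi(v)$ by at least $\theta_sc_e\phi/(50B)$. The total
decrease is at most $\Phi(y)\le2\phi$, which proves (b).

For (c), assume $Z\ne\emptyset$. Adding $e$ to $Z$ lowers $\Phi(v)$ by
$(1-v_e)\partial_e(v)\ge\mu c_e/2$, so $\mu\,c(Z)\le4\phi$. Since $g_e\le\mu c_e$, we get
$a_e\le1$. The loop condition gives $\Phi(v^*)>0.96\phi$, so by~\eqref{eq:convex},
\begin{equation}\label{eq:smallgain}
\sum_e(v^*_e-y_e)\,\partial_e(v^*)\le0.05\,\phi .
\end{equation}
For $e\in L\setminus Z^*$ we have $v^*_e-y_e=w_e+\theta_s$ and $g_e\le\partial_e(v^*)$.
Substituting~\eqref{eq:a} gives the last claim.
\end{proof}

\begin{lemma}\label{lem:cost}
Given that it starts, an epoch with budget $B$ has expected cost $O(N+\log Q)\cdot B$.
\end{lemma}
\begin{proof}
We always have $c(w^s)\le50B$, by Lemma~\ref{lem:select}(c) and the inequality
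$(50B+t)\exp(-t/(50B))\le50B$. So each set $R(2w)$ has expected cost at most $100B$. By
Lemma~\ref{lem:select}(b), $c(p)\le100BJ$. Over at most $r$ blocks, the sets $R(2w)$ and
$R(p)$ thus have expected cost at most $200BJr=O(B\log Q)$.

Fix $s$. Not counting a call that aborts, the sets $Z$ of step $s$ cost at most $T_s$
over the whole epoch. Given $\G$, each $Z_j$ has the same expected cost as $Z$. So the
sets $Z_j$ of step $s$ have total expected cost at most $n_sT_s$. The updates add at most
$T_s$ to $c(w^s)$ in total, by Lemma~\ref{lem:select}(c), and marking $e$ removes at
least $c_e/n_s$. So the items marked in step $s$ also cost at most $n_sT_s$. Finally,
$\sum_sn_sT_s=O(MB)\sum_ss^3\beta^s=O(NB)$.
\end{proof}

Our key lemma says that an epoch rarely fails unless its budget is too small.

\begin{lemma}\label{lem:key}
For every $k\ge0$, we have $u_{k+1}\le u_k/8+2u_k^*$.
\end{lemma}

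We prove it in Section~\ref{sec:key}. The main theorem follows quickly.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sum $\Gamma=\sum_{k\ge0}2^ku_k$ has finitely many nonzero terms. Also
$\sum_{k\ge0}2^ku_k^*=\E\big[\sum_{k\ge0:\,2^k<C^*}2^k\big]\le2\,\OPT$. By
Lemma~\ref{lem:key},
\[
\Gamma=1+\sum_{k\ge0}2^{k+1}u_{k+1}\le1+\Gamma/4+8\,\OPT .
\]
Hence $\Gamma\le12\,\OPT$. By Lemma~\ref{lem:cost}, the expected cost is
$O(N+\log Q)\cdot\OPT$. The running time is bounded in Appendix~\ref{app:sampling}.
\end{proof}

\section{Proof of the Key Lemma (Lemma~\ref{lem:key})}\label{sec:key}

Fix an epoch $k$ with $B=2^k<c([m])$; otherwise $u_{k+1}=0$. The epoch can fail by
aborting or by missing a target $d_i$. We bound the two probabilities separately. Only
the first bound involves the optimal solution.

\subsection{The Probability of Aborting}

Run the optimal solution on the same realizations as the algorithm, and halt it just
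before its cost would exceed $B$. Let $O$ be the set it probes, so that $c(O)\le B$. At a
call to \textsc{Select}, define
\[
x_e=\pr(e\in O\mid\text{history}),\qquad q=\pr(C^*\le B\mid\text{history}).
\]
Then $\sum_ec_ex_e\le B$.

\begin{lemma}\label{lem:cover}
For every $v\in[0,1]^m$, we have $q\,\Phi(v)\le\sum_ex_e\,\partial_e(v)$.
\end{lemma}
\begin{proof}
Condition on the history. Let $X''$ be a further independent copy of the realizations,
and let $W=X_S\cup X''_{R(v)\setminus S}\cup A$. Then $\E[D(W)]=\Phi(v)$, and $W$ is
independent of $X$. If $C^*\le B$ then $f(X_O)=Q$. So, by submodularity,
\[
\one[C^*\le B]\;D(W)\le\sum_{e\notin S}\one[e\in O]\;f_W(X_e).
\]
The event $e\in O$ is determined by the realizations of the items other than $e$, so it
is independent of $(W,X_e)$. Moreover $\E[f_W(X_e)]\le\partial_e(v)$, because leaving
item $e$ out of $R(v)$ can only increase this marginal value. Take expectations.
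\end{proof}

\begin{lemma}\label{lem:charge}
If $q\ge1/2$ at a call to \textsc{Select}, then $\sum_ec_ex_ea_e\ge c(Z)/12$.
\end{lemma}
\begin{proof}
Assume $Z\neq\emptyset$. Lemma~\ref{lem:cover} gives
$\sum_ex_e\partial_e(v^*)\ge0.48\phi$. Items of $Z^*$ have $v^*_e-y_e\ge1/2$, so
by~\eqref{eq:smallgain} they contribute at most $0.1\phi$ to this sum. An unprobed item
outside $K$ was refused by $L$, so $\partial_e(v^*)\le c_e\phi/(50B)+\eta$. An item of
$K\setminus Z^*$ has $\partial_e(v^*)\le g_e+\eta$. Using $\sum_ec_ex_e\le B$ and
$m\eta\le0.01\phi$,
\[
\sum_{e\in K\setminus Z^*}x_eg_e\ge(0.48-0.1-0.02-0.01)\,\phi\ge\phi/3 .
\]
Now apply~\eqref{eq:a}.
\end{proof}

\begin{lemma}\label{lem:abort}
The probability that a block of epoch $k$ aborts is at most $u_k/60+2u_k^*$.
\end{lemma}
\begin{proof}
A call of the epoch is \emph{good} if $q\ge1/2$ at this call and at all earlier calls of
the epoch. At the first call that is not good, the event $C^*>B$ has conditional
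probability more than $1/2$. So such a call exists with probability at most $2u_k^*$.

Fix $s$. Let $\Lambda$ be the sum of $c(Z)$, and $\alpha_e$ the sum of $a_e$, over the
good calls made in step $s$ of the epoch's blocks. These sums include the values returned
by a good call that causes an abort. For the analysis, apply line~\ref{line:update} to
that call as well if its step is not plain. We claim that always
\begin{equation}\label{eq:regret}
\alpha_e\le4s+\frac{\Lambda}{25B}.
\end{equation}
Step $s$ is plain in at most $s$ blocks, and these contribute at most $s$ to $\alpha_e$.
In every other call, line~\ref{line:update} increases $\ln(w^s_e+\theta_s)$ by at least
\[
\ln(1+a_e)-\frac{c(Z)}{50B}\ \ge\ \frac{a_e}2-\frac{c(Z)}{50B}.
\]
If $e$ is marked in step $s$, it is probed before step $s$ occurs again, and $a_e=0$ from
then on. Until its reset, the quantity $w^s_e+\theta_s$ starts at $\theta_s$ and never
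exceeds
\[
2(1/n_s+\theta_s)\le4\beta^{-2s}\theta_s\le\exp(1.5s)\,\theta_s .
\]
So these calls contribute at most $3s+\Lambda/(25B)$, which proves~\eqref{eq:regret}.

The output of a call, and whether it is good, are determined by the history, including
the coins of the call. By Lemma~\ref{lem:charge}, the definition of $x_e$, and
\eqref{eq:regret},
\[
\frac{\E[\Lambda]}{12}\le\E\Big[\sum_{e\in O}c_e\alpha_e\Big]
\le4sB\,u_k+\frac{\E[\Lambda]}{25}.
\]
Here we used $c(O)\le B$, and that $\alpha_e=0$ if the epoch does not start. Hence
$\E[\Lambda]\le100sB\,u_k$. An abort at a good call of step $s$ forces $\Lambda>T_s$. By
Markov's inequality, this has probability at most $u_k/(100s^2)$. The sum over $s$ is at
most $u_k/60$.
\end{proof}

\subsection{The Probability of Missing a Target}

For a block, let $S_0$ be the set of items probed before its round, and let
\[
\Psi=\E\big[D(X_{S_0}\cup A)\mid\text{history at the start of the round}\big].
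\]
We first show that the simulated sets are a good substitute for $Z$.

\begin{lemma}\label{lem:step}
Consider step $s$ of a block. Let $I$ indicate that the block has not aborted before this
step. Let $I',y',\Phi'$ be the values of $I,y,\Phi$ at the end of the step. Then
\[
\E[I'\,\Phi'(y')\mid\G]\le0.96\,\E[I\,\Phi(y)\mid\G]+2\tau+\Psi/n_s .
\]
\end{lemma}
\begin{proof}
Condition on $\G$, which fixes the set $S$ probed before the step. Write $n=n_s$ and
$W_j=X_{S_0\cup Z_1\cup\dots\cup Z_j}\cup A$. Let $S'=S\cup R(2w)\cup Z_1\cup\dots\cup Z_n$
and $V=X_{S'\cup R(y')}\cup A$. By monotonicity and submodularity,
\begin{equation}\label{eq:split}
D(V)=D(V\cup X_Z)+f_V(X_Z)
\le D\big(X_{S\cup R(y')\cup R(2w)\cup Z}\cup A\big)+f_{W_n}(X_Z).
\end{equation}
Suppose $I'=1$, and condition on the history just after the call. The set
$R(y')\cup R(2w)\cup Z$ contains items independently, and contains $e$ with probability
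at least $v_e$. Indeed, for $e\notin Z$ this probability is
$y'_e+2w_e(1-y'_e)\ge y'_e+w_e=v_e$. So the first term on the right of~\eqref{eq:split}
has expectation at most $\Phi(v)\le0.96\Phi(y)+2\tau$.

For the second term put $Z_{n+1}=Z$. Given $\G$, the sets $Z_1,\dots,Z_{n+1}$ are
independent and identically distributed subsets of $[m]\setminus S$. They are independent
of $A$ and of the realizations of $[m]\setminus S$. By symmetry and submodularity,
$\E[f_{W_{j-1}}(X_{Z_j})]$ is nonincreasing in $j$. These $n+1$ numbers sum to at most
$\E[D(W_0)]=\Psi$, so the last is at most $\Psi/n$.

Multiply~\eqref{eq:split} by $I'\le I$ and take expectations.
\end{proof}

The potential uses the imaginary set $A$, whereas line~\ref{line:repay} probes real
items. This matters for items that are both deferred and used for another purpose, since
$\Phi$ counts two realizations of them. The next lemma bounds the loss.

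\begin{lemma}\label{lem:defer}
In any instance, let $T$ be the set probed by a randomized adaptive procedure, and let
$I\in\{0,1\}$ be determined by its coins and observations. Let $R=R(p)$ be independent of
these, where $p_e\le\gamma<1$ for all $e$. Then
\[
\E[I\,D(X_{T\cup R})]\le\E[I\,D(X_T\cup X'_R)]+\frac{\gamma}{1-\gamma}\,\E[D(X_R)].
\]
\end{lemma}
\begin{proof}
Given the procedure's history, the items outside $T$ have their original distributions.
So $\E[I\,D(X_T\cup X'_R)]=\E[I\,D(X_{T\cup R}\cup X'_{R\cap T})]$. It therefore suffices
to bound $\E[f_{X_{T\cup R}}(X'_{R\cap T})]$ by the last term of the lemma.

For $e\in T$ let $T_e$ be the set of items probed before $e$, and let
$W_e=X_{T_e\cup(R\setminus\{e\})}$. The event $e\in T$, and the set $W_e$ on this event,
do not depend on $X_e$ or $X'_e$. Put $G_e=\one[e\in T]\,f_{W_e}(X_e)$. By submodularity,
and then by exchanging $X'_e$ with $X_e$,
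\[
\E\big[f_{X_{T\cup R}}(X'_{R\cap T})\big]
\le\sum_e\E\big[\one[e\in R\cap T]\,f_{W_e}(X'_e)\big]
=\sum_e\E\big[\one[e\in R]\,G_e\big].
\]
Since $G_e$ is independent of the event $e\in R$, the last sum is at most
$\frac{\gamma}{1-\gamma}\E\big[\sum_{e\notin R}G_e\big]$. Finally, $\sum_{e\notin R}G_e$
telescopes to $f_{X_R}(X_T)\le D(X_R)$.
\end{proof}

\begin{lemma}\label{lem:miss}
The probability that a block of epoch $k$ fails without aborting is at most $u_k/15$.
\end{lemma}
\begin{proof}
Condition on the epoch starting in a given round $i_0$. This event is determined by $\G$
in each step of the epoch. Block $\ell$, if it is run, lies in round $i=i_0+\ell-1$. Let
$\Psi_\ell$ be its value of $\Psi$, with $\Psi_\ell=0$ if it is not run. We show by
induction that
\begin{equation}\label{eq:induct}
\E[\Psi_\ell]\le\psi_\ell:=d_{i-1}\,(25^{1-\ell}+\xi).
\end{equation}
For $\ell=1$ we have $\Psi_1=D(X_{S_0})\le d_{i_0-1}$. Now assume~\eqref{eq:induct} for
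$\ell$.

\emph{Progress within the block.} Let $I_s$ indicate that block $\ell$ is run and has not
aborted by the end of step $s$. Let $F_s=\E[I_s\Phi(y)]$, evaluated at that moment. The
index $s=J+1$ refers to the moment just before step $J$, so $F_{J+1}\le\psi_\ell$. Since
$2\tau\le\psi_\ell/M$, Lemma~\ref{lem:step} gives
$F_s\le0.96F_{s+1}+2\psi_\ell/(M\beta^s)$. As $M\beta^{J+1}<100$ and $96/\beta+2\le100$,
downward induction on $s$ yields
\[
F_s\le\frac{100\,\psi_\ell}{M\beta^s}\qquad(1\le s\le J+1).
\]

\emph{Replacing $A$ by real items.} Let $S$ and $y$ be as at the end of step $s$, and let
$R$ be the set drawn in line~\ref{line:repay}. We claim that
\begin{equation}\label{eq:real}
\E\big[I_s\,D(X_{S\cup R(y)\cup R})\big]\le F_s+\frac{50\,\psi_\ell}{M}
\le\frac{150\,\psi_\ell}{M\beta^s}.
\end{equation}
If $\ell=1$ then $p=0$, and the left side equals $F_s$. If $\ell\ge2$, the block begins
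its round. Condition on the history at that time, and apply Lemma~\ref{lem:defer} to the
residual instance. The procedure runs the block through step $s$ and then probes $R(y)$.
We may take $\gamma=49/M$, so that $\gamma/(1-\gamma)\le50/M$. Since $p$ is supported
outside $S_0$, the conditional expectation of $D(X_{S_0\cup R})$ is $\Psi_\ell$. Averaging
over the history proves~\eqref{eq:real}.

For $s=1$, the left side of~\eqref{eq:real} is at least $\E[\Psi_{\ell+1}]$, by the
definition of the new vector $p$. The right side is at most
$\psi_\ell/(25N)\le\psi_{\ell+1}$. This completes the induction.

\emph{The actual deficit.} Now take $s=\min\{\ell,J+1\}$. All steps up to this point are
plain, so $y=0$. Let $\Delta$ be the deficit at the end of block $\ell$ if it is run and
does not abort, and $\Delta=0$ otherwise. By~\eqref{eq:real},
$\E[\Delta]\le150\psi_\ell/(M\beta^s)$. The factor $150/(M\beta^s)$ is at most
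$\beta^{-\ell}/(25N)$. It is also at most $2$, because $M\beta^{J+1}\ge98$. Apply these
two bounds to the two terms of $\psi_\ell$, and use $d_{i-1}=Nd_i$:
\[
\pr(\Delta\ge d_i)\le N\Big(\frac{25^{1-\ell}\beta^{-\ell}}{25N}+2\xi\Big)
=24.5^{-\ell}+\frac1{50r}.
\]
Summing over at most $r$ blocks gives at most $1/23.5+1/50\le1/15$.
\end{proof}

\subsection{Wrapping Up}

Epoch $k+1$ starts only if a block of epoch $k$ fails. Lemmas~\ref{lem:abort}
and~\ref{lem:miss} give
\[
u_{k+1}\le\Big(\frac1{60}+\frac1{15}\Big)u_k+2u_k^*\le\frac{u_k}8+2u_k^*,
\]
which is Lemma~\ref{lem:key}.

\section{Lower Bound for Stochastic Submodular Cover}

We prove Theorem~\ref{thm:lb} by giving one instance with gap $\Omega(Q^{1/r})$ and one
with gap $\Omega(\log Q)$. Every gap is at least $1$. So we may assume $Q^{1/r}\ge200$
for the first instance, and that $Q$ exceeds an absolute constant for the second.

\subsection{Hard Instances}

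Both instances are built on a rooted directed acyclic graph. Each vertex that is not a
sink is a unit-cost item, which realizes to a uniformly random outgoing edge. There are
$Q$ \emph{objects}, not necessarily distinct. Each is a vertex set $Y$ that contains the
root and no sink. An edge $(v,u)$ \emph{covers} $Y$ if $v\in Y$ and $u\notin Y$, and $f$
counts the covered objects. Following the realized edges from the root to a sink covers
every object. Thus $\OPT$ is at most the depth of the graph.

\paragraph{The layered instance.}
Let $n=\lfloor Q^{1/r}/100\rfloor\ge2$, $t=rn$ and $b=4rt$. The graph has a root $v_0$,
then layers $V_1,\dots,V_r$ of $b$ vertices each, then one sink. All edges between
consecutive layers are present. Hence $\OPT\le r+1$.

\begin{lemma}\label{lem:layered}
The objects can be chosen so that the following holds for all
$v_1\in V_1,\dots,v_{r-1}\in V_{r-1}$ and every set $P$ of at most $t$ items. For at least
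half of the vertices $u\in V_r$, some object $Y$ satisfies
$\{v_0,\dots,v_{r-1},u\}\subseteq Y$ and $Y\cap P\subseteq\{v_0,\dots,v_{r-1}\}$.
\end{lemma}
\begin{proof}
Let each object contain each vertex of $V_1\cup\dots\cup V_r$ independently with
probability $1/n$. Fix $v_1,\dots,v_{r-1}$, the set $P$, and a set $W\subseteq V_r$ with
$|W|\ge b/2$. Then $|W\setminus P|\ge n$. A given object contains all the $v_i$, avoids
the rest of $P$, and meets $W$ with probability at least
\[
n^{1-r}\,(1-1/n)^t\cdot\tfrac12\ \ge\ n^{1-r}4^{-r}/2 .
\]
As $Q\ge(100n)^r$, the probability that no object does so is at most $\exp(-25^rn/2)$.
There are at most $2^{3rb}$ choices to consider, and $3rb=12r^3n\le25^rn/2$. By a union
bound, with positive probability every choice has such an object. In that case the
vertices $u$ that lack the stated property number fewer than $b/2$.
\end{proof}

\paragraph{The tree instance.}
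Now let $h=8r$, $t=\lfloor r\log_2Q\rfloor$ and $b=2t^2$. The graph is the complete
$b$-ary tree of depth $h$, so $\OPT\le8r$. Call an edge set \emph{thin} if it has at most
$t$ edges, of which at most $r$ lie on any root--leaf path.

\begin{lemma}\label{lem:tree}
If $Q$ is large enough and $r\le Q^{1/5}$, the objects can be chosen so that no thin set
covers them all.
\end{lemma}
\begin{proof}
Cut each edge leaving depth $i$ independently with probability $1/(h-i)$. Let $Y$ be the
set of vertices still connected to the root. A vertex at depth $i$ lies in $Y$ with
probability $(h-i)/h$, so $Y$ contains no leaf. Fix a thin set $F$. We show that $F$ fails
to cover $Y$ with probability at least $Q^{-1/2}$.

Call an edge \emph{upper} if it leaves a depth less than $h/2$. Each upper edge is cut
with probability at most $2/h$. If $F$ has $t'$ upper edges, none of them is cut with
probability at least $(1-2/h)^{t'}\ge4^{-2t'/h}$. Condition on this event, under which no
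upper edge of $F$ covers $Y$. Since $F$ is thin, each vertex $z$ at depth $h/2$ now lies
in $Y$ with probability at most $\frac12(1-2/h)^{-r}\le\frac23$.

Given $z\in Y$, each edge below $z$ covers $Y$ with probability exactly $2/h$. Let
$\rho_z$ be the probability, given $z\in Y$, that some edge of $F$ below $z$ does so. Then
$\sum_z\rho_z\le2(t-t')/h$. Given all the upper cuts, $F$ fails to cover $Y$ with
probability $\prod_z(1-\rho_z\one[z\in Y])$.

Harris's inequality~\cite{H60} states that, for nonnegative nondecreasing functions of
independent bits, the expectation of the product is at least the product of the
expectations. Our factors are such functions of the remaining upper cut indicators. So the
expectation of the product is at least
\[
\prod_z\big(1-\tfrac23\rho_z\big)\ge\prod_z3^{-\rho_z}\ge4^{-2(t-t')/h}.
\]
Altogether, $F$ fails to cover $Y$ with probability at least $4^{-2t/h}\ge Q^{-1/2}$.

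Draw the $Q$ objects independently in this way. A given thin set covers them all with
probability at most $\exp(-\sqrt Q)$. There are at most
$(2b^h)^t=\exp(O(r^2\log^2Q))=\exp(o(\sqrt Q))$ thin sets, so a union bound applies.
\end{proof}

\subsection{Lower Bound Proof}

Consider an $r$-round solution for either instance. By fixing its coins we may assume it
is deterministic. Halt it after $t$ probes. Let $P_i$ consist of the items probed before
round $i$ and the first items on the list of round $i$, up to $t$ items in all. Then $P_i$
is determined by the outcomes of the rounds before $i$, and it contains every item probed
by the end of round $i$.

\paragraph{The layered instance.}
Let $v_0,v_1,\dots,v_r$ be the path of realized edges from the root. Let $\mathcal E_i$ be
the event that $v_j\notin P_j$ for all $1\le j\le i$. Condition on $v_1,\dots,v_{i-1}$ and
on the outcomes of the rounds before $i$. This determines $P_i$ and whether
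$\mathcal E_{i-1}$ holds. If it holds, then $v_{i-1}$ has not been probed, so $v_i$ is
uniform in $V_i$ and lies in $P_i$ with probability at most $t/b$. Hence
$\pr(\mathcal E_{r-1})\ge1-rt/b=3/4$.

Use the same conditioning with $i=r$, and suppose $\mathcal E_{r-1}$ holds. Apply
Lemma~\ref{lem:layered} with $P=P_r$. With probability at least $1/2$, some object $Y$
contains $v_0,\dots,v_r$, and its only probed items are among $v_0,\dots,v_{r-1}$. The
realized edges of these items stay inside $Y$, so $Y$ is uncovered. The solution thus
needs more than $t$ probes with probability at least $3/8$. The gap is at least
\[
\frac{3t/8}{r+1}\ge\frac{3n}{16}=\Omega(Q^{1/r}).
\]

\paragraph{The tree instance.}
Call a probe in round $i$ \emph{lucky} if its realized edge leads to a child whose subtree
contains an item of $P_i$. Given the past, a probe is lucky with probability at most
$t/b$. So with probability at least $1-t^2/b=1/2$, no probe is lucky. In that case no two
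edges realized in the same round lie on a common root--leaf path, and the observed edges
form a thin set. By Lemma~\ref{lem:tree}, they leave an object uncovered. The gap is at
least $(t/2)/(8r)=\Omega(\log Q)$. This proves Theorem~\ref{thm:lb}.

\section{Applications}

\subsection{Stochastic Set Cover}
Here the items are independent random subsets of $d$ objects, and $Q=d$. Goemans and
Vondr\'ak~\cite{GV06} placed the one-round adaptivity gap between $\Omega(d)$ and $O(d^2)$
and asked for its true order. After~\cite{AAK19}, the upper bound was lowered to
$O(d\log d)$ in~\cite{GGN21}. Theorem~\ref{thm:main} shows that the answer is
$\Theta(d)$. With Theorem~\ref{thm:lb}, the $r$-round gap is $\Theta(d^{1/r}+\log d)$ for
every $r\le d^{1/5}$.

\subsection{Shared Filter Evaluation}
In this problem~\cite{MSW07}, one evaluates several conjunctions of independent Boolean
filters at minimum expected cost. It is an instance of stochastic submodular cover in
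which $Q$ is the total length $\lambda$ of the conjunctions~\cite{GGN21}. The $r$-round
ratio therefore improves from $O(\lambda^{1/r}\log\lambda)$ to
$O(\lambda^{1/r}+\log\lambda)$.

\appendix

\section{Set-based Model for Rounds}\label{app:set}

In this model each round probes, and pays for, a set fixed at its start. Coverage with
probability one can then be very expensive~\cite{AAK19,GGN21}, so some chance of failure
is allowed. For $r$ rounds and constant failure probability,
\cite[Theorem~A.1]{GGN21} gives the ratio $O(rQ^{1/r}\log Q)$.

\begin{corollary}
For every $r\ge1$ there is a set-based $r$-round solution of expected cost
$O(Q^{1/r}+\log Q)\cdot\OPT$ that covers $f$ with probability at least $3/4$.
\end{corollary}
\begin{proof}
Run a single epoch with $B=16\,\OPT$, and stop if a block fails. Each block is a set fixed
at the start of its round. The analysis of an epoch did not use that $B$ is a power of
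two. Lemma~\ref{lem:cost} bounds the cost. By Lemmas~\ref{lem:abort} and~\ref{lem:miss},
the failure probability is at most $1/8+2\pr(C^*>B)\le1/4$.
\end{proof}

\section{Estimating the Potential and Sampling the Sets}\label{app:sampling}

If $N\ge mc_{\max}$, probing everything meets the bound of Theorem~\ref{thm:main}. So
assume $N<mc_{\max}$. There are $O(\log(2mc_{\max}))$ epochs. Hence the number of sets
$Z_j$ on all the lists is at most some $\nu=\mathrm{poly}(m,c_{\max},\log Q)$.

\paragraph{Sampling $Z_j$.}
Draw fresh realizations for the items that were unprobed at the start of the round. Replay
the round on them, along the part of the list already fixed, with fresh coins for the
estimates. If all earlier blocks of the round fail in the replay, output the set $Z$ of the
current step. Otherwise try again. The output has exactly the distribution required in
line~\ref{line:sim}. A replay calls \textsc{Select} but draws no new sets $Z_j$, so there
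is no recursion.

After $H=\lceil\nu mc_{\max}\rceil$ unsuccessful tries, replace the block being planned by
all remaining items. Let $\pi$ be the probability that the real run reaches this block,
given the history at the start of the round and the list so far. Each try succeeds with
probability $\pi$. So the tries run out and the block is reached with probability
$\pi(1-\pi)^H\le1/H$. In total, the cutoff changes the run with probability at most
$1/(mc_{\max})$.

\paragraph{Estimates.}
In round $i$, the values $\Phi(v)$ and $\partial_e(v)$ are expectations of variables in
$[0,d_{i-1}]$ that we can sample, and $d_{i-1}/\eta=O(mrN^2)$. By Hoeffding's inequality,
the average of $O((mrN^2)^2\log(1/\delta))$ samples is within $\eta/2$ of the true value
except with probability $\delta$. Subtracting $\eta/2$ and truncating at zero gives an
estimate of the required form. The real run and all replays use polynomially many
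estimates. So an inverse-polynomial $\delta$ makes all of them valid except with
probability $1/(mc_{\max})$.

The analysis of Sections~\ref{sec:alg} and~\ref{sec:key} applies to the ideal algorithm
that has no cutoff and replaces each invalid estimate by the exact value. The
implementation can be coupled with it so that the two differ with probability at most
$2/(mc_{\max})$. Any run costs at most $mc_{\max}$, so the expected cost grows by at most
$2\le2\,\OPT$. The implementation always covers $f$, because the success of a block is
tested on the true deficit. Its running time is $\mathrm{poly}(m,c_{\max},\log Q)$.

\end{document}
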